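\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}
\usepackage[capitalise,nameinlink]{cleveref}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Op}{\widehat{\mathcal{O}}^{+}}
\newcommand{\SK}{S_{K(n)}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\RG}{R\Gamma}
\newcommand{\h}{\mathrm{h}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
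\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\tqed}{\leavevmode\unskip\nobreak\hfill\quad\hbox{$\triangleleft$}}

\begin{document}

\title{The rationalization of the equivariant $K(n)$-local sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the rationalized $RO(G)$-graded Green functor of the $G$-equivariant $K(n)$-local sphere for every finite group $G$, every prime, and every height. The answer is a $K(n)$-local form of the Segal conjecture. At odd primes and heights $n\geq 2$, we show that it fails integrally, even in degree zero and modulo torsion.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. The groups $\pi_V^G S_G$, with $V$ a virtual real representation, contain the stable cohomotopy of classifying spaces and the degrees of equivariant maps between spheres. Chromatic homotopy theory proposes to study them one prime $p$ and one height $n$ at a time.

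The qualitative part of this program is well developed. Balmer and Sanders \cite{BS} began the classification of thick ideals of finite $G$-spectra, and Burklund, Hausmann, Levy, and Meier \cite{BHLM} have proved thick subcategory and periodicity theorems for all finite groups. Computations have concentrated on height $1$. Balderrama \cite{Bal} determined the $RO(C_2)$-graded Green functor of the $C_2$-equivariant $K(1)$-local sphere, and proposed it as a model for other groups, primes, and heights. Other groups and primes are treated in \cite{BGS,CFGMS,Hua,Li}.

We are concerned with arbitrary height. Here a complete computation is out of reach even for the trivial group. However, Barthel, Schlank, Stapleton, and Weinstein \cite{BSSW} have shown that
\[
\Lambda := \pi_\ast \SK\otimes\bbQ\cong \Lambda_{\bbQ_p}(\zeta_1,\ldots,\zeta_n),\qquad |\zeta_i| = 1-2i .
\]
Our goal is the equivariant version of their theorem. Write $i_\ast X$ for the inflation of a spectrum $X$, and $b(X) = F(EG_+,i_\ast X)$ for its Borel completion. The object of interest is identified by the following standard fact; compare \cite[Proposition 3.22]{Carrick}.

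\begin{lemma}\label{lem:loc}
The Bousfield localization of $S_G$ at $G_+\otimes K(n)$ is $b(\SK)$.
\end{lemma}
\begin{proof}
A $G$-spectrum $Z$ is acyclic exactly when its underlying spectrum is $K(n)$-acyclic. In that case $[Z,b(\SK)]^G = [Z_{\h G},\SK] = 0$, so $b(\SK)$ is local. The unit $S_G\to b(\SK)$ is a $K(n)$-equivalence on underlying spectra.
\end{proof}

When $G = C_2$, $p=2$, and $n=1$, this is the spectrum studied in \cite{Bal}. Let $\calA$ be the family of abelian $p$-subgroups of $G$ that can be generated by $n$ elements, and let $\lambda_d = \dim_{\bbQ_p}\Lambda_d$.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group, $p$ a prime, and $n\geq 1$.
\begin{enumerate}
\item For $H\in\calA$, the canonical map
\[
\SK\simeq \Phi^H i_\ast\SK\longrightarrow \Phi^H b(\SK)
\]
is a rational equivalence. For $H\notin \calA$, the target is rationally trivial.
\item The Green functor $\underline{\pi}_\star b(\SK)\otimes\bbQ$, with its products, restrictions, and transfers, is as described in \cref{prop:green}.
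\item For each $V\in RO(G)$, the group $\pi_V^G b(\SK)$ is the direct sum of a group of bounded exponent and a free $\bbZ_p$-module of rank
\[
\sum_{(A)}\lambda_{\dim V^A}.
\]
The sum is over the conjugacy classes of those $A\in\calA$ whose normalizer preserves an orientation of $V^A$.\tqed
\end{enumerate}
\end{theorem}

\begin{rmk}
The Segal conjecture, proved by Lin \cite{Lin} for $C_2$ and by Carlsson \cite{Carlsson} in general, implies that $S_p^\wedge\to\Phi^H b(S_p^\wedge)$ is a $p$-adic equivalence for every $p$-group $H$. Part (1) is a rational $K(n)$-local analogue. For example, it says that
\[
\SK\longrightarrow (\SK)^{tC_p}
\]
is a rational equivalence at every height. It is not a formal consequence of the Segal conjecture, since $K(n)$-localization does not commute with $F(BH_+,-)$. The vanishing for $H\notin\calA$ is already known, even integrally \cite{MNN}. The new assertion is the one for $H\in\calA$.\tqed
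\end{rmk}

The proof applies to more general spaces than $BG$. For a $\pi$-finite space $X$, let
\[
\calL(X) = \colim_m \,[B(\bbZ/p^m)^n,X].
\]
This is a finite set with an action of $\GL_n(\bbZ_p)$.

\begin{theorem}\label{thm:pifinite}
For $\pi$-finite spaces $X$ there is a natural isomorphism of $\Lambda$-algebras
\[
\pi_\ast F(X_+,\SK)\otimes\bbQ\cong \Map\big(\calL(X)/\GL_n(\bbZ_p),\,\Lambda\big).
\]
\end{theorem}

This is a counterpart for $\SK$ of the character theory of Hopkins--Kuhn--Ravenel \cite{HKR} and Lurie \cite{Lurie} for Morava $E$-theory. Their theory reduces it to a question about the Morava stabilizer group $\bbG$, acting on the Lubin--Tate ring $R$ and on the rings $R_m$ classifying Drinfeld level $p^m$ structures. We answer that question as follows.

\begin{theorem}\label{thm:tower}
For every $m\geq 0$, the inclusion $R\to R_m$ induces an isomorphism
\[
H^\ast_c(\bbG;R)\otimes\bbQ\cong H^\ast_c(\bbG;R_m)\otimes\bbQ .
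\]
\end{theorem}

Thus no nontrivial representation of $\GL_n(\bbZ/p^m)$ contributes, in any cohomological degree. The strategy of the proof is that of \cite{BSSW}: one passes from the Lubin--Tate tower to the Drinfeld tower. We use their integral comparison theorems as input. Those theorems are proved using smooth and semistable models, and so do not apply directly at level $p^m$. We avoid the need for such models by showing that the comparison at level $0$ propagates up the tower, with an error bounded by the discriminant of $R_m$ over $R$.

Finally, one may ask whether \cref{thm:main} holds integrally modulo torsion. Let $\Omega(G)$ be the Burnside ring. The theorem shows that
\begin{equation}\label{eq:unit}
\Omega(G)\otimes\bbZ_p\longrightarrow \pi_0^G b(\SK)/\text{torsion}
\end{equation}
has finite cokernel. If $n=1$, $p$ is odd, and $G$ is a $p$-group, then it is surjective, by the theorem of Ritter \cite{Ritter} and Segal \cite{Segal} that rational representations of $p$-groups are virtual permutation representations; see \cite{BGS}. This does not persist.

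\begin{theorem}\label{thm:exotic}
If $p$ is odd, $n\geq 2$, and $G = (\bbZ/p)^{n+2}$, then \eqref{eq:unit} is not surjective.\tqed
\end{theorem}

\begin{rmk}
We do not compute the torsion in $\pi_V^Gb(\SK)$, and we do not prove that it is finite. Finiteness for the trivial group is the main result of the recent preprint \cite{OAI}, which we do not use.\tqed
\end{rmk}

\subsection{Conventions and notation}

\subsubsection{Rationalization}
The prime $p$ and height $n\geq 1$ are fixed. Rationalization is always performed last, after $K(n)$-localization and Borel completion. We abbreviate $\SK^X = F(X_+,\SK)$, so that $\pi_\ast^Hb(\SK) = \pi_\ast \SK^{BH}$.

\subsubsection{Morava $E$-theory}
Following \cite{BSSW}, we take $E$ to be the Lubin--Tate theory of a formal group of height $n$ over $\overline{\bbF}_p$. Thus
\[
R = \pi_0E\cong W(\overline{\bbF}_p)[[u_1,\ldots,u_{n-1}]],
\]
and the stabilizer group $\bbG$ includes $\operatorname{Gal}(\overline{\bbF}_p/\bbF_p)$. Finitely generated $R$-modules carry the topology defined by the maximal ideal.

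\subsubsection{Levels}
We write $T = \bbZ_p^n$, $T_m = T/p^m$, and $U = \GL_n(\bbZ_p)$. The kernel of $U\to\GL_n(\bbZ/p^m)$ is denoted $U_m$.

\section{Morava \texorpdfstring{$E$}{E}-theory}\label{sec:E}

This section translates the computation of $\pi_\ast\SK^X\otimes\bbQ$ into algebra. We recall character theory in \cref{ssec:char}, and descend from $E$ to $\SK$ in \cref{ssec:hfpss}.

\subsection{Level structures and characters}\label{ssec:char}

Let $R_m$ be the $R$-algebra classifying Drinfeld bases of the $p^m$-torsion of the universal deformation, so that $R_0 = R$. We need the following facts, for which see \cite{Drinfeld}, \cite[Section 6]{HKR}, and \cite{Strickland}.
\begin{enumerate}
\item The ring $R_m$ is a finite free $R$-module, and $R_m[1/p]$ is a Galois extension of $R[1/p]$ with group $U/U_m$.
\item The action of $\bbG$ on $R$ extends to a continuous action on $R_m$ commuting with $U/U_m$. There is a map of $R$-algebras $E^0BT_m\to R_m$, equivariant for both groups.
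\item A central element $z\in\bbZ_p^\times\subset\bbG$ acts trivially on $R$, and by $z^j$ on $\pi_{2j}E$. If $z\equiv 1\pmod{p^m}$, then it acts trivially on $R_m$.
\end{enumerate}

\begin{defn}
For a finitely generated $R$-module $M$ with continuous semilinear $\bbG$-action, set
\[
H^\ast_\bbQ(M) = H^\ast_c(\bbG;M)\otimes\bbQ.
\]
Any equivariant $R[1/p]$-linear map $M[1/p]\to M'[1/p]$ is induced, after multiplication by a power of $p$, by an equivariant map $M\to M'$. This map is unique up to further multiplication by $p$, and is automatically continuous. So $H^\ast_\bbQ(M)$ is a functor of $M[1/p]$, and we also write it as $H^\ast_\bbQ(M[1/p])$.\tqed
\end{defn}

Let $X$ be $\pi$-finite. Choose $m$ so large that every element of $\calL(X)$ is represented by a map $y\colon BT_m\to X$. Then $U_m$ acts trivially on $\calL(X)$. The \emph{character} $\chi_f$ of $f\in E^\ast X$ is the function sending $y$ to the image of $y^\ast f$ in $R_m[1/p]\otimes_R E^\ast$.

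\begin{theorem}[{\cite[Theorem C]{HKR}, \cite[Section 4.8]{Lurie}}]\label{thm:char}
The character map is an isomorphism
\[
E^\ast(X)[1/p]\cong \Map\big(\calL(X),\,R_m[1/p]\otimes_RE^\ast\big)^U .
\]
\end{theorem}

The character map is built from restrictions along maps of spaces, so it is $\bbG$-equivariant by (2). Let $U_y\subset U$ be the stabilizer of $y$. Choosing orbit representatives gives $\bbG$-equivariant isomorphisms
\begin{equation}\label{eq:orbits}
E^{-t}(X)[1/p]\cong \prod_{[y]\in\calL(X)/U} R_m[1/p]^{U_y}\otimes_R\pi_tE .
\end{equation}

\begin{lemma}\label{lem:weights}
If $t\neq 0$, then $H^\ast_\bbQ(E^{-t}X) = 0$.
\end{lemma}
\begin{proof}
For $t$ odd, \eqref{eq:orbits} is zero. Let $t = 2j\neq 0$, and let $z = 1+p^{m+1}\in\bbG$. By (3), $z$ acts on \eqref{eq:orbits} as the scalar $z^j\neq 1$. A central element of a group acts trivially on its cohomology, so $z^j-1$ annihilates $H^\ast_\bbQ(E^{-t}X)$.
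\end{proof}

\subsection{The homotopy fixed point spectral sequence}\label{ssec:hfpss}

\begin{prop}\label{prop:ss}
For $\pi$-finite $X$ there are isomorphisms
\[
\pi_{-s}\SK^X\otimes\bbQ\cong H^s_\bbQ(E^0X),
\]
natural in $X$ and compatible with products. For $s=0$, the isomorphism is induced by the unit $\SK\to E$.
\end{prop}
\begin{proof}
The spectrum $\SK^X$ is $K(n)$-locally dualizable \cite{HL}. Hence $L_{K(n)}(E\otimes\SK^X)\simeq F(X_+,E)$, and the homotopy groups of this spectrum are finitely generated over $R$ \cite[Theorem 8.6]{HS}. The $K(n)$-local $E$-based Adams spectral sequence therefore takes the form
\[
E_2^{s,t} = H^s_c(\bbG;E^{-t}X)\Rightarrow \pi_{t-s}\SK^X;
\]
see \cite{DH,BH}. It is natural and multiplicative.

The map $\SK\to E$ is descendable in the $K(n)$-local category. For residue field $\bbF_{p^n}$ this is \cite[Proposition 10.10]{Mathew}, and the Lubin--Tate theory over $\bbF_{p^n}$ is a module summand of $E$. So the spectral sequence has a horizontal vanishing line at a finite page, and it still converges after tensoring with $\bbQ$. By \cref{lem:weights} it is then concentrated on the line $t=0$.
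\end{proof}

\section{The two towers}\label{sec:towers}

This section proves \cref{thm:tower}. In \cref{ssec:isog} we fix language for working up to bounded torsion. In \cref{ssec:level0} we state the results that we take from $p$-adic geometry. In \cref{ssec:levelm} we pass to finite level.

\subsection{Isogenies}\label{ssec:isog}

For a profinite group $\Gamma$, let $D^+(\Gamma)$ be the derived category of solid $\bbZ_p$-modules with $\Gamma$-action whose cohomology vanishes in sufficiently negative degrees, as used in \cite[Section 3]{BSSW}. For $C\in D^+(\Gamma)$, write $H^i(\Gamma;C)$ for the underlying $\bbZ_p$-module of the $i$th cohomology of $C^{\h\Gamma}$. When $C$ is $\bbZ_p$ or $R_m$, this is continuous cohomology.

\begin{defn}
A map in $D^+(\Gamma)$ is an \emph{isogeny} if each cohomology object of its cofiber is annihilated by a power of $p$.\tqed
\end{defn}

Isogenies are closed under composition and under restriction to open subgroups.

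\begin{lemma}\label{lem:isog}
An isogeny induces an isomorphism on $H^\ast(\Gamma;-)\otimes\bbQ$.
\end{lemma}
\begin{proof}
Let $Q$ be its cofiber. In the spectral sequence
\[
H^a(\Gamma;H^bQ)\Rightarrow H^{a+b}(\Gamma;Q),
\]
finitely many terms contribute to each degree, and each is annihilated by a power of $p$.
\end{proof}

\subsection{Level zero}\label{ssec:level0}

For a rigid analytic or perfectoid space $Z$, let $\RG(Z)$ be the pro-\'etale cohomology of the completed integral structure sheaf, regarded as a solid complex. Its value on a profinite set $S$ is
\[
\RG\big((Z\times S)_{\text{pro\'et}},\Op\big).
\]
If $Z'\to Z$ is a pro-\'etale torsor for a profinite group $\Gamma$, then descent gives $\RG(Z)\simeq\RG(Z')^{\h\Gamma}$, compatibly with any commuting group action \cite[Section 3]{BSSW}.

Let $\LT_m$ be the rigid generic fiber of $\operatorname{Spf}R_m$, and let $\LT = \LT_0$. The map $\LT_m\to\LT$ is a finite \'etale $U/U_m$-torsor. Let $\calH$ be Drinfeld's symmetric space, the complement of the rational hyperplanes in $\mathbb{P}^{n-1}_{\bbQ_p}$.

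\begin{theorem}[{\cite{Faltings,SW}; see \cite[Section 3.9]{BSSW}}]\label{thm:faltings}
The limit of the tower $\{\LT_m\}$ is a perfectoid space $\calX$ with commuting actions of $U$ and $\bbG$. The map $\calX\to\LT_m$ is a $\bbG$-equivariant pro-\'etale $U_m$-torsor, and there is a $U$-equivariant pro-\'etale $\bbG$-torsor $\calX\to\calH$.\tqed
\end{theorem}

For a ring $B$, write $B[\varepsilon] = B\oplus B[-1]$ for the trivial square-zero extension on a generator $\varepsilon$ in cohomological degree $1$. All groups act trivially on $\varepsilon$.

\begin{theorem}[{\cite[Section 3.9]{BSSW}}]\label{thm:bssw}
There are maps of solid differential graded algebras
\[
R[\varepsilon]\longrightarrow\RG(\LT),\qquad \bbZ_p[\varepsilon]\longrightarrow\RG(\calH),
\]
which are isogenies in $D^+(\bbG)$ and $D^+(U)$ respectively. The first extends the map that regards an element of $R$ as a bounded function on $\LT$.\tqed
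\end{theorem}

\begin{theorem}[\cite{Lazard}]\label{thm:lazard}
For every open subgroup $U'\subset U$, the ring $H^\ast_c(U';\bbZ_p)\otimes\bbQ$ is isomorphic to $H^\ast(\mathfrak{gl}_n(\bbQ_p))$, an exterior algebra on generators of degrees $1,3,\ldots,2n-1$. In particular, its dimension in degree $s$ is $\lambda_{-s}$.\tqed
\end{theorem}

Lazard's theorem identifies this ring with the $U'$-invariants in Lie algebra cohomology. We have used that the connected algebraic group $\GL_n$ acts trivially on the latter.

\subsection{Finite level}\label{ssec:levelm}

Elements of $R_m$ define functions on $\LT_m$ bounded by $1$. Multiplying these with classes pulled back from $\LT$ gives a map
\begin{equation}\label{eq:proj}
R_m\otimes_R\RG(\LT)\longrightarrow\RG(\LT_m)
\end{equation}
in $D^+(\bbG)$.

\begin{lemma}\label{lem:proj}
The map \eqref{eq:proj} is an isogeny.
\end{lemma}
\begin{proof}
Being an isogeny is a condition on underlying complexes, so we may forget the action of $\bbG$. Let $N = |U/U_m|$, choose an $R$-basis $b_1,\ldots,b_N$ of $R_m$, and form the square matrix
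\[
M = (g\cdot b_i)_{g\in U/U_m,\ 1\leq i\leq N}
\]
over $R_m$. Since $R_m[1/p]$ is Galois over $R[1/p]$, this matrix is invertible over $R_m[1/p]$. So there is an integer $c$ for which $p^cM^{-1}$ has entries in $R_m$.

Write $f\colon\LT_m\to\LT$ for the projection, and consider the map of pro-\'etale sheaves on $\LT$
\[
\beta\colon(\Op)^{\oplus N}\longrightarrow f_\ast\Op,\qquad (a_i)\mapsto \sum_i a_ib_i .
\]
The cover $f$ becomes trivial after pullback along itself. It follows that the higher direct images of $f$ vanish. It also follows that over $\LT_m$, the sheaf $f_\ast\Op$ is a product of copies of $\Op$ indexed by $U/U_m$, and $\beta$ is given by the matrix $M$. The entries of $p^cM^{-1}$ are sections of $\Op$ over $\LT_m$, and $\Op$ has no $p$-torsion. Hence $\beta$ is injective, and its cokernel $\mathcal{Q}$ is annihilated by $p^c$.

The basis identifies the source of \eqref{eq:proj} with $\RG(\LT)^{\oplus N}$. On a profinite set $S$, the map is then obtained by taking the cohomology of $\beta$ over $\LT\times S$. Its cofiber is $\RG((\LT\times S)_{\text{pro\'et}},\mathcal{Q})$, whose cohomology is annihilated by $p^c$. The integer $c$ does not depend on $S$.
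\end{proof}

\begin{prop}\label{prop:dim}
For all $m$ and $s$, we have $\dim_{\bbQ_p}H^s_\bbQ(R_m) = \lambda_{-s}$.
\end{prop}
\begin{proof}
The first map of \cref{thm:bssw} is $R$-linear. Its base change to $R_m$ has as underlying map a finite direct sum of copies of the original, so is again an isogeny. Composing with \eqref{eq:proj} gives an isogeny
\[
R_m[\varepsilon]\longrightarrow\RG(\LT_m)
\]
in $D^+(\bbG)$. The second map of \cref{thm:bssw} restricts to an isogeny in $D^+(U_m)$. By \cref{thm:faltings} and descent,
\[
\RG(\LT_m)^{\h\bbG}\simeq\RG(\calX)^{\h(\bbG\times U_m)}\simeq\RG(\calH)^{\h U_m}.
\]
Applying \cref{lem:isog} on both sides gives isomorphisms of $\bbQ_p$-vector spaces
\[
H^s_\bbQ(R_m)\oplus H^{s-1}_\bbQ(R_m)\cong \big(H^s_c(U_m;\bbZ_p)\oplus H^{s-1}_c(U_m;\bbZ_p)\big)\otimes\bbQ .
\]
By \cref{thm:lazard}, the right side has dimension $\lambda_{-s}+\lambda_{1-s}$. All terms vanish in negative cohomological degrees, so the claim follows by induction on $s$.
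\end{proof}

The case $U' = U_m$ of the following is \cref{thm:tower}.

\begin{theorem}\label{thm:subgroup}
For every subgroup $U_m\subset U'\subset U$, the unit induces an isomorphism
\[
H^\ast_\bbQ(R)\cong H^\ast_\bbQ\big(R_m[1/p]^{U'}\big).
\]
\end{theorem}
\begin{proof}
Consider the inclusions
\[
R[1/p]\subset R_m[1/p]^{U'}\subset R_m[1/p].
\]
Averaging over $U/U_m$, respectively $U'/U_m$, gives each a $\bbG$-equivariant $R[1/p]$-linear retraction. Both therefore induce injections on $H^\ast_\bbQ$. By \cref{prop:dim}, the two outer terms have the same finite dimension in each degree. So both injections are isomorphisms.
\end{proof}

\section{The \texorpdfstring{$K(n)$}{K(n)}-local sphere}\label{sec:sphere}

We can now carry out the main computation. The additive structure is determined in \cref{ssec:add} and the Green functor structure in \cref{ssec:green}. In \cref{ssec:zero} we turn to the integral lattice in degree zero.

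\subsection{Additive structure}\label{ssec:add}

\begin{proof}[Proof of \cref{thm:pifinite}]
A $\bbQ$-valued function on $\calL(X)/U$ is the character of a unique element of $E^0(X)[1/p]$, by \cref{thm:char}. This gives a natural $\bbG$-equivariant ring map
\[
\Map(\calL(X)/U,\,R[1/p])\longrightarrow E^0(X)[1/p].
\]
Under \eqref{eq:orbits}, it is the product of the inclusions $R[1/p]\subset R_m[1/p]^{U_y}$. So it induces an isomorphism on $H^\ast_\bbQ$, by \cref{thm:subgroup}. Now apply \cref{prop:ss} to $X$ and to a point.
\end{proof}

Let $H$ be a finite group. Then $\calL(BH)$ is the set of conjugacy classes of continuous homomorphisms $T\to H$. The images of these are the abelian $p$-subgroups generated by $n$ elements, and any two surjections from $T$ onto a finite abelian $p$-group differ by an element of $U$. For $H\subset G$, write $\calA(H)$ for the set of members of $\calA$ contained in $H$. We have shown that
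\begin{equation}\label{eq:marks}
\pi_\ast^Hb(\SK)\otimes\bbQ\cong\Map(\calA(H)/H,\,\Lambda).
\end{equation}
We write $f(A)$ for the value at $A$ of the function associated to a class $f$. In degree zero, $f(A)\in\bbQ_p$ is the value of the character of $f$ on any surjection $T\to A$. In particular, the class of a finite $H$-set $Y$ has values $|Y^A|$, by the formula for induced characters \cite[Theorem D]{HKR}.

\begin{proof}[Proof of \cref{thm:main}(1)]
Let $e_H\in\Omega(H)\otimes\bbQ$ be the idempotent with mark $1$ at $H$ and mark $0$ at all proper subgroups. For any $G$-spectrum $Z$, the geometric fixed point map gives an isomorphism
\[
e_H(\pi_\ast^HZ\otimes\bbQ)\cong\pi_\ast\Phi^HZ\otimes\bbQ;
\]
see \cite[Appendix A]{GM}.

Under \eqref{eq:marks}, $e_H$ is the characteristic function of $\{H\}$ if $H\in\calA$, and is zero otherwise. Thus $\pi_\ast\Phi^Hb(\SK)\otimes\bbQ$ is $\Lambda$ in the first case and zero in the second. The canonical map is given by restriction along $BH\to\ast$, followed by multiplication by $e_H$. Restriction is the inclusion of constant functions, so for $H\in\calA$ the composite is the identity of $\Lambda$.
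\end{proof}

Since rational equivalences of $G$-spectra are detected on geometric fixed points, we may restate this as follows. Let $e_\calA\in\Omega(G)\otimes\bbQ$ be the idempotent whose marks are $1$ on $\calA$ and $0$ elsewhere.

\begin{cor}\label{cor:equiv}
The canonical map induces an equivalence of $G$-ring spectra
\[
e_\calA\big(i_\ast\SK\otimes\bbQ\big)\simeq b(\SK)\otimes\bbQ .
\]
In particular, the Weyl group of $A\in\calA$ acts trivially on $\pi_\ast\Phi^Ab(\SK)\otimes\bbQ$.\tqed
\end{cor}

\subsection{Products, restrictions, and transfers}\label{ssec:green}

For a virtual representation $V$ and $A\in\calA$, set
\[
M_A(V) = [S^{V^A},\SK]\otimes\bbQ\cong\Lambda_{\dim V^A}.
\]
An element $g\in G$ gives an isomorphism $M_A(V)\to M_{gAg^{-1}}(V)$. If $g$ normalizes $A$, then it acts by $+1$ or $-1$ according as it preserves or reverses the orientation of $V^A$. The smash product gives pairings $M_A(V)\otimes M_A(V')\to M_A(V+V')$.

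\begin{prop}\label{prop:green}
For $K\subset G$ there are isomorphisms
\[
\pi_V^Kb(\SK)\otimes\bbQ\cong\Big(\prod_{A\in\calA(K)}M_A(V)\Big)^K .
\]
Products are computed componentwise. For $L\subset K$, restriction and transfer are given by
\[
(\res^K_Lx)_A = x_A,\qquad (\tr_L^Kx)_A = \sum_{kL\in(K/L)^A}k\cdot x_{k^{-1}Ak}.
\]
\end{prop}
\begin{proof}
For a rational $G$-spectrum $Z$ and a finite $G$-spectrum $Y$, geometric fixed points give an isomorphism
\begin{equation}\label{eq:gm}
[Y,Z]^K\cong\Big(\prod_{H\subset K}[\Phi^HY,\Phi^HZ]\Big)^K,
\end{equation}
where the brackets on the right denote nonequivariant maps \cite[Appendix A]{GM}. Take $Y = S^V$ and $Z = b(\SK)\otimes\bbQ$, and apply \cref{cor:equiv}. This gives the additive statement.

The functors $\Phi^H$ are symmetric monoidal and commute with restriction, which gives the formulas for products and restrictions. For the transfer, expand $\res^K_A\tr^K_Lx$ by the double coset formula. The functor $\Phi^A$ annihilates transfers from proper subgroups of $A$. The remaining terms are indexed by $(K/L)^A$, and are as stated.
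\end{proof}

\begin{cor}
For a finite $G$-CW complex $Y$, there is an isomorphism of graded groups
\[
\SK^\ast(Y_{\h G})\otimes\bbQ\cong\bigoplus_{(A)\in\calA/G}H^\ast\big(Y^A/N_G(A);\bbQ\big)\otimes_\bbQ\Lambda .
\]
\end{cor}
\begin{proof}
Apply \eqref{eq:gm} to the suspensions of $\Sigma^\infty_+Y$, and use \cref{cor:equiv}.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}(2) and (3)]
Part (2) is \cref{prop:green}. It shows that $M = \pi_V^Gb(\SK)$ has rationalization of the dimension stated in (3).

The group $M$ is a homotopy group of the $p$-complete spectrum $F((S^V)_{\h G},\SK)$, so it is derived $p$-complete. Choose a free $\bbZ_p$-submodule $M'\subset M$ of finite rank with $M/M'$ torsion. The quotient is derived $p$-complete, so it has bounded exponent \cite{Bhatt}. The torsion subgroup of $M$ embeds in $M/M'$, so it also has bounded exponent. Multiplication by a power of $p$ embeds $M/\text{torsion}$ in $M'$. Thus $M/\text{torsion}$ is free of finite rank, and it splits off.
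\end{proof}

\subsection{The lattice in degree zero}\label{ssec:zero}

In this subsection $p$ is odd and $n\geq 2$. Write $G = P\times C$, where $P = \bbF_p^4$ and $C = \bbF_p^{n-2}$. Let $x_1,\ldots,x_4$ and $y_1,\ldots,y_{n-2}$ be the coordinate classes in $H^1(G;\bbF_p)$, and define
\[
\gamma = x_1x_2+x_3x_4,\qquad \theta = \gamma\, y_1\cdots y_{n-2}\in H^n(G;\bbF_p).
\]
We also regard $\gamma$ as a symplectic form on $P$. Let $u\colon X\to BG$ be the fiber of $\theta\colon BG\to K(\bbF_p,n)$. Ambidexterity \cite{HL} provides a transfer along $u$, and we set
\[
f = u_!(1)\in\pi_0\SK^{BG}.
\]
When $n=2$, this is the transfer of $1$ along the surjection onto $G$ from an extraspecial group of order $p^5$.

\begin{lemma}\label{lem:values}
Let $\Pi\subset P$ have rank at most $2$. Then $f(\Pi\times C) = p$ if $\gamma$ vanishes on $\Pi$, and $f(\Pi\times C) = 0$ otherwise.
\end{lemma}
\begin{proof}
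Write $\mathbb{T}^n$ for the $n$-torus. The character map commutes with transfers \cite[Section 7.4]{Lurie}. Precisely, the value of the character of $u_!(1)$ at $\alpha\colon T\to G$ is the homotopy cardinality of the fiber over $\alpha$ of
\[
\Map(\mathbb{T}^n,X)\longrightarrow\Map(\mathbb{T}^n,BG).
\]
This fiber is empty if $\alpha^\ast\theta\neq 0$ in $H^n(\mathbb{T}^n;\bbF_p)$. Otherwise it is equivalent to $\Map(\mathbb{T}^n,K(\bbF_p,n-1))$. The homotopy cardinality of that space is $p^e$, where
\[
e = \sum_{i=0}^{n-1}(-1)^{n-1-i}\binom{n}{i} = 1 .
\]
Now let $\alpha$ send the first two basis vectors to generators $\pi_1,\pi_2$ of $\Pi$, and the others to the standard basis of $C$. Then $\alpha^\ast\theta$ is $\gamma(\pi_1,\pi_2)$ times a generator.
\end{proof}

Let $v_{ij}$, for $1\leq i<j\leq 4$, be the coordinates on $\bigwedge^2P$. The decomposable vectors are the zeros of
\[
q = v_{12}v_{34}-v_{13}v_{24}+v_{14}v_{23}.
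\]
An alternating form on $P$ is a linear form $\ell = \sum\ell_{ij}v_{ij}$. It is decomposable when the same expression $q(\ell)$ in its coefficients vanishes. We have $\gamma = v_{12}+v_{34}$, so $q(\gamma) = 1$.

\begin{lemma}\label{lem:harmonic}
As a function on the decomposable vectors of $\bigwedge^2P$, the power $\gamma^{p-1}$ is not an $\bbF_p$-linear combination of powers $\delta^{p-1}$ of decomposable forms $\delta$.
\end{lemma}
\begin{proof}
Suppose that the homogeneous polynomial $F = \gamma^{p-1}-\sum a_\delta\delta^{p-1}$ vanishes at all $\bbF_p$-points of the quadric $q=0$. Substitute $v_{12} = 1$ and $v_{34} = v_{13}v_{24}-v_{14}v_{23}$. The result is a polynomial in four variables, of degree at most $p-1$ in each, which vanishes on $\bbF_p^4$. It is therefore zero. As $q$ is irreducible and $F$ is homogeneous, we have $F = qF'$ with $F'$ homogeneous of degree $p-3$.

Consider the operator
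\[
\Delta = \partial_{12}\partial_{34}-\partial_{13}\partial_{24}+\partial_{14}\partial_{23}.
\]
For a linear form $\ell$ we have $\Delta(\ell^{p-1}) = 2q(\ell)\ell^{p-3}$, so $\Delta F = 2\gamma^{p-3}$. On the other hand, the Leibniz rule and Euler's identity give
\[
\Delta(qF') = \big(3+(p-3)\big)F'+q\,\Delta F' = q\,\Delta F'.
\]
Evaluate both expressions at the vector with $v_{12} = 1$ and all other coordinates zero. This gives $2=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of \cref{thm:exotic}]
Suppose that $f$ agrees modulo torsion with $Y\in\Omega(G)\otimes\bbZ_p$. Taking $C$-fixed points, set
\[
Z = p-Y^C\in\Omega(P)\otimes\bbZ_p .
\]
By \cref{lem:values}, the marks of $Z$ vanish on cyclic subgroups. Its mark on a plane $\Pi$ is $p$ if $\gamma|_\Pi\neq 0$, and is $0$ otherwise.

We use the description of Brauer relations in abelian $p$-groups; see \cite{Bouc,BD}. For $Q\cong(\bbZ/p)^2$, let
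\[
\partial_Q = [Q/1]-\sum_{|Q'|=p}[Q/Q']+p[Q/Q].
\]
This has mark $p$ at $Q$ and mark $0$ at every cyclic subgroup. The cited result states that the subgroup of $\Omega(P)$ on which all cyclic marks vanish is generated by the elements
\[
Z_{K,L} = \operatorname{Ind}_K^P\operatorname{Inf}_{K/L}^K\partial_{K/L},\qquad L\subset K\subset P,\quad K/L\cong(\bbZ/p)^2 .
\]
So $Z$ is a $\bbZ_p$-linear combination of these. The mark of $Z_{K,L}$ at a plane $\Pi$ is $p\,[P:K]$ if $\Pi\subset K$ and $\Pi\cap L=0$, and is $0$ otherwise.

Divide the marks on planes by $p$, and reduce modulo $p$. The terms with $K\neq P$ disappear. The element $Z_{P,L}$ gives the function $\delta_L^{p-1}$, where $\delta_L$ is the decomposable form pulled back from a nonzero alternating form on $P/L$. The element $Z$ gives the function $\gamma^{p-1}$. This contradicts \cref{lem:harmonic}.
\end{proof}

\section{Tables}

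The tables below record some instances of \cref{thm:main}. For $I\subset\{1,\ldots,n\}$, write $\zeta_I = \prod_{i\in I}\zeta_i$ and $d_I = \sum_{i\in I}(1-2i)$. Thus $\lambda_d$ is the number of subsets $I$ with $d_I = d$.

\cref{table:c2} treats $G=C_2$ and $p=2$ in the notation of \cite{Bal}. There $\pi_{s,c} = \pi_{c+(s-c)\sigma}$, the class $\rho\in\pi_{-1,0}$ is the Euler class, and $\tau^{2b}h\in\pi_{0,2b}$ is the transfer of $1$. We set $e = 1-h/2$; the class $\rho$ acts invertibly on the summand cut out by $e$. The transfer of $\zeta_I$ to $\pi_{d_I,c}\otimes\bbQ$ is $\tau^{c-d_I}h\cdot\zeta_I$ if $c-d_I$ is even, and is zero otherwise.

At height $1$, the listed bidegrees are $(s,0)$, $(s,-1)$, $(0,2b)$, and $(-1,2b-1)$. These agree, with multiplicity, with the positions of the $\bbZ_2$-summands in \cite[Table 1]{Bal}.

\begin{table}[ht]
\caption{A $\bbQ_2$-basis of $\pi_{\ast,\ast}b(\SK)\otimes\bbQ$ for $G=C_2$, with $b,j\in\bbZ$}\label{table:c2}
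\begin{tabular}{llll}
\toprule
$(s,c)$ & Generator & Restriction & Geometric fixed points\\
\midrule
$(d_I,\,d_I+2b)$ & $\tau^{2b}h\cdot\zeta_I$ & $2\zeta_I$ & $0$\\
$(d_I-j,\,d_I)$ & $\rho^je\cdot\zeta_I$ & $0$ & $\zeta_I$\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The rank of $\pi_\ast\SK^{BG}\otimes\bbQ$ as a free $\Lambda$-module}
\begin{tabular}{lll}
\toprule
$G$ & Prime & Rank\\
\midrule
$C_{p^r}$ & $p$ & $r+1$\\
$(\bbZ/p)^r$ & $p$ & the number of subspaces of $\bbF_p^r$ of dimension at most $n$\\
$\Sigma_p$ & $p$ & $2$\\
$Q_8$ & $2$ & $5$\\
$D_8$ & $2$ & $5$ if $n=1$, and $7$ if $n\geq 2$\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
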